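\documentclass[a4paper,10pt,leqno]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{propb}{Proposition B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\homtwo}{\mathrm{Homeo}_0(\T^2)}
\newcommand{\diam}{\operatorname{diam}}

\title{\Large\textsc{A short proof of J\"ager's linearization theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of J\"ager's classification of
conservative pseudo-rotations of the two-torus with bounded mean motion. In the
totally irrational case, we show that the supremum formula familiar from minimal
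systems already defines the semi-conjugacy on a residual set. Its continuous
extension is obtained from two returns of a small ball and the fact that a
horizontal and a vertical path in the plane must cross. The only recurrence
needed is the absence of wandering open sets.
\end{abstract}

\section{Introduction}

Poincar\'e \cite{poincare} showed that the rotation number of an
orientation-preserving circle homeomorphism decides between two kinds of
behaviour: there is either a periodic orbit or an irrational rotation factor. On
the two-torus the rotation vector alone does not suffice for such a conclusion.
J\"ager \cite{jaeger} discovered that a classification is nevertheless possible
if the map is conservative and its orbits stay within bounded distance of those
of a translation. The purpose of this note is to give a simpler proof of his
theorem.

Let $\homtwo$ be the group of homeomorphisms of $\T^2=\R^2/\Z^2$ homotopic to
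the identity. A map $f\in\homtwo$ is a \emph{pseudo-rotation with rotation
vector $\rho\in\R^2$ and bounded mean motion} if, for some lift $F:\R^2\to\R^2$
and some constant $c$,
\begin{equation}\label{e.bmm}
  \|F^n(z)-z-n\rho\|\ \leq\ c \qquad \forall n\in\Z,\ z\in\R^2\ .
\end{equation}
The vector $\rho$ is \emph{rational} if it lies in $\Q^2$, and \emph{totally
irrational} if $1,\rho_1,\rho_2$ are linearly independent over $\Q$. In the
latter case the rotation $R_\rho:z\mapsto z+\rho\bmod\Z^2$ is minimal, and we
call it totally irrational as well. A \emph{semi-conjugacy} from $f$ to $R_\rho$
is a continuous surjection $h$ with $h\circ f=R_\rho\circ h$. The map $f$ is
\emph{non-wandering} if every non-empty open set meets one of its forward
images. By Poincar\'e recurrence, this holds whenever $f$ is
\emph{conservative}, that is, preserves a probability measure of full support.

Finally, a set $C\subseteq\T^2$ is a \emph{circloid} if it is minimal, with
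respect to inclusion, among the sets with the following three properties:
\begin{itemize}
\item[(C1)] $C$ is a continuum (compact and connected);
\item[(C2)] $C$ is \emph{essential}, that is, no embedded disk contains it;
\item[(C3)] $\T^2\setminus C$ is connected and contains an essential simple
  closed curve.
\end{itemize}
The following statement contains \cite[Theorem C]{jaeger}.\footnote{The words
`totally irrational' on the right side of (i) and `no periodic point' in (ii)
are left implicit in the statement in \cite{jaeger}, but are used in the proof
given there. The identity map shows that they are needed.}

\begin{thma}
Let $f\in\homtwo$ be a non-wandering pseudo-rotation with rotation vector $\rho$
and bounded mean motion.
\begin{itemize}
\item[(i)] $\rho$ is totally irrational if and only if $f$ is semi-conjugate to
  a totally irrational rotation of $\T^2$. In this case $f$ is semi-conjugate to
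  $R_\rho$ itself, by a map homotopic to the identity.
\item[(ii)] $\rho$ is neither rational nor totally irrational if and only if $f$
  has a periodic circloid and no periodic point.
\item[(iii)] $\rho$ is rational if and only if $f$ has a periodic point.
\end{itemize}
\end{thma}

The main point is the existence of the semi-conjugacy, which can fail in the
presence of wandering open sets \cite{jaeger2}. J\"ager constructs an ordered
one-parameter family of circloids and proves that they are pairwise disjoint.
This uses a theory of invariant circloids, based on Franks' lemma on free disks,
and a quantitative recurrence argument with the invariant measure. The same
family underlies the work of J\"ager and Tal on circle factors \cite{jaegertal},
which takes the theorem as an input, and the recent work of Corr\^ea and Kocsard
on Dehn twist classes \cite{correakocsard}. A second proof is due to Kocsard
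\cite{kocsard}, who studies the invariant open sets of an associated
three-dimensional skew product. His results are more general than (i), and in
particular already cover non-wandering maps.

We return instead to the formula which works for minimal maps. Writing $\pi_i$
for the coordinate projections, define $\Phi=(\Phi_1,\Phi_2):\R^2\to\R^2$ by
\begin{equation}\label{e.phi}
  \Phi_i(z)\ :=\ \sup_{n\in\Z}\,\bigl(\pi_i\circ F^n(z)-n\rho_i\bigr)\ .
\end{equation}
This map satisfies $\Phi\circ F=\Phi+\rho$, but a priori its coordinates are
only semi-continuous. Let $D$ be the set of its continuity points, which is
dense by Baire's Theorem.

\begin{propb}
Let $f$ be as in Theorem A, with $\rho$ totally irrational. Then $\Phi_{|D}$
extends to a continuous map $H:\R^2\to\R^2$, which projects to a semi-conjugacy
from $f$ to $R_\rho$ homotopic to the identity.
\end{propb}

The idea is as follows. If $\Phi$ is almost constant on a ball, then each return
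of the ball changes $\Phi$ by a short vector. Two independent returns therefore
generate a fine lattice in the target of $\Phi$, and a grid of overlapping
images of the ball in its domain. Walking along this grid, we can lift any
straight line through $\Phi(p)$, $p\in D$, up to a small error. If $\Phi_{|D}$
had a jump, we could use such lifts to produce a horizontal and a vertical path
which do not meet. The argument requires neither circloids nor invariant
measures, and its only input from plane topology is Brouwer's Fixed Point
Theorem. It consists of Section~\ref{s.returns} and the second half of
Section~\ref{s.proof}. The same grid gives the periodic circloid in
Section~\ref{s.circloids}.

Several ingredients are borrowed. Formula (\ref{e.phi}) belongs to the circle of
ideas of the Gottschalk--Hedlund Theorem \cite{gh} and is used for minimal sets
in \cite[Section 2]{jaeger}. Chains of overlapping iterates of a ball appear in
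\cite[Sections 3 and 4]{jaeger}, and crossing curves inside orbits of open sets
appear in \cite{potrie,koropeckital}. The set in Lemma~\ref{l.circloid} is the
one from \cite[Lemma 3.2]{jaeger}; we verify its properties directly. What seems
to be new is the use of two returns at a continuity point of $\Phi$ to lift
lines, and the resulting extension argument.

\section{Continuity points and returns}\label{s.returns}

In this section, $f$ is as in Theorem~A and $\rho$ is not rational. Let $G$ be
the group of all maps $g:z\mapsto F^n(z)+k$ with $(n,k)\in\Z\times\Z^2$. It is
abelian, since $F$ commutes with integer translations. The rotation vector of
$g$ is
\[
  \tau(g)\ :=\ n\rho+k\ .
\]
As $\rho\notin\Q^2$, this vector determines $(n,k)$. Hence we may identify $G$
with $\Z^3$, and $\tau:G\to\R^2$ is an injective homomorphism.

\begin{lem}\label{l.phi}
The map $\Phi-\mathrm{Id}$ is bounded, and
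\begin{equation}\label{e.equi}
  \Phi(gz)\ =\ \Phi(z)+\tau(g)\qquad\forall g\in G,\ z\in\R^2\ .
\end{equation}
The set $D$ is dense and $G$-invariant.
\end{lem}

\begin{proof}
Boundedness follows from (\ref{e.bmm}), and (\ref{e.equi}) by shifting the index
in (\ref{e.phi}). Since $G$ consists of homeomorphisms, (\ref{e.equi}) implies
that $D$ is invariant. Each $\Phi_i$ is a supremum of continuous functions,
hence lower semi-continuous. Its discontinuities therefore lie on the boundaries
of the open sets $\{\Phi_i>r\}$, $r\in\Q$. These boundaries are nowhere dense,
so $D$ is dense by Baire's Theorem.
\end{proof}

The next lemma is the only place where the non-wandering hypothesis is used.

\begin{lem}\label{l.returns}
Given $p\in D$ and $\delta>0$, there are an open ball $B$ around $p$ and
linearly independent elements $g_1,g_2\in G\simeq\Z^3$ such that
\[
  \diam\Phi(B)\leq\delta\ ,\qquad g_iB\cap B\neq\emptyset\ ,\qquad
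  \|\tau(g_i)\|\leq\delta\qquad(i=1,2)\ .
\]
\end{lem}

\begin{proof}
Choose $B$ with $\diam\Phi(B)\leq\delta$ and let $S=\{g\in G\mid gB\cap
B\neq\emptyset\}$. By (\ref{e.equi}), every $g\in S$ satisfies
$\|\tau(g)\|\leq\delta$.

The set $S$ is infinite. Indeed, let $B_0$ be the projection of $B$ to $\T^2$.
If the open set $B_0\cap f^{-n}(B_0)$ is non-empty, then it is not wandering, so
that $B_0\cap f^{-m}(B_0)\neq\emptyset$ for some $m>n$. Thus $B_0$ has
infinitely many return times, and each of them yields an element of $S$.

On the other hand, $\tau$ is injective, so a cyclic subgroup of $G$ has only
finitely many elements with $\|\tau(g)\|\leq\delta$. Hence $S$ lies in no cyclic
subgroup, and therefore contains two independent elements.
\end{proof}

Since $g_1$ and $g_2$ commute, the open connected sets $g_1^ag_2^bB$ with
$(a,b)\in\Z^2$ form a \emph{grid}: each of them intersects the four neighbours
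obtained by changing $a$ or $b$ by one.

\section{Periodic circloids}\label{s.circloids}

This section is needed only for part (ii) of Theorem~A. Let $\A=\T^1\times\R$,
let $P:\A\to\T^2$ be the projection, and let $T(x,y)=(x,y+1)$. Besides the
Jordan--Schoenflies Theorem, we use the classical fact that each complementary
component of a continuum in the sphere has connected boundary
\cite[Chapter V]{newman}.

\begin{lem}\label{l.circloid}
Let $W\subseteq\A$ be a bounded connected open set which contains a
homotopically non-trivial loop and is disjoint from $T^kW$ for all $k\neq0$. If
$\varphi\in\homtwo$ has a lift to $\A$ which preserves $W$, then $\varphi$ has
an invariant circloid.
\end{lem}

\begin{proof}
Let $L$ be the component of $\A\setminus\overline W$ that is unbounded below,
let $U$ be the component of $\A\setminus\overline L$ that is unbounded above,
and put $C=\A\setminus(L\cup U)$. The given lift preserves $W$ and both ends of
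$\A$, hence also $L$, $U$ and $C$. We show that $P(C)$ is a circloid.

Choose an essential simple closed polygon $\Gamma\subseteq W$. Its vertical
integer translates are pairwise disjoint, so $P(\Gamma)$ is an essential simple
closed curve, and $P$ maps the open annulus $A$ between $T^{-1}\Gamma$ and
$\Gamma$ homeomorphically onto $\T^2\setminus P(\Gamma)$. The connected set
$\overline W$ misses $T^{-1}W\supseteq T^{-1}\Gamma$, so $L$ contains
$T^{-1}\Gamma$ and everything below it. The connected set $\overline L$ misses
$W\supseteq\Gamma$, so $U$ contains $\Gamma$, everything above it, and $W$. It
follows that $C$ is a compact subset of $A$. Moreover, $\partial
L\subseteq\overline W\subseteq\overline U$ and $\partial U\subseteq\overline L$.
As $L$ and $U$ are open and disjoint, they have a common boundary
\[
  K\ :=\ \partial L\ =\ \partial U\ =\ \partial C\ .
\]

By the fact quoted above, applied to $\overline W$ in the sphere
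$\A\cup\{\pm\infty\}$, the set $K$ is connected. Since $C$ is the union of $K$
and some components of $\A\setminus K$, it is connected too. This gives (C1).
Any point of $A\setminus C$ can be joined to $\partial A$ by a path in
$\overline A\setminus C$, namely by following a path in $L$ or $U$ until it
first leaves $A$. Since $P(\partial A)=P(\Gamma)$, this gives (C3).

Next, note that for a continuum $E\subseteq A$, the set $P(E)$ is essential if
and only if $E$ separates the two ends of $\A$. Indeed, a disk containing $P(E)$
lifts to a disk containing $E$, and a compact subset of a disk does not separate
the ends. Conversely, if $E$ does not separate them, then some polygonal arc
disjoint from $E$ crosses $A$ from one boundary curve to the other, and cutting
$A$ along this arc leaves a disk containing $E$. As $C$ separates $L$ from $U$,
we obtain (C2).

Finally, suppose $E\subseteq C$ and $P(E)$ satisfies (C1)--(C3). Then
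$K\subseteq E$, since otherwise a small ball around a point of $K\setminus E$
would connect $L$ to $U$ in $\A\setminus E$. Hence $C\setminus E$ is open, and
the connected set $\T^2\setminus P(E)$ is the disjoint union of the open sets
$P(C\setminus E)$ and $\T^2\setminus P(C)\neq\emptyset$. Therefore $E=C$.
\end{proof}

\begin{prop}\label{p.circloid}
Let $f$ be as in Theorem A, with $\rho$ not rational. Then $f$ has a periodic
circloid if and only if $\rho$ is not totally irrational.
\end{prop}

\begin{proof}
Suppose $\rho$ is not totally irrational. After conjugating by an element of
$\mathrm{SL}(2,\Z)$, we may assume $\rho_2=l/q$ with integers $l$ and $q\geq1$.
Then $\pi_2\circ\tau$ takes values in $\frac1q\Z$, and its kernel $G_0$ has rank
two. Apply Lemma~\ref{l.returns} at any $p\in D$, with $\delta<1/q$. The
elements $g_1,g_2$ lie in $G_0$, so they generate a subgroup of some finite
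index $m$ in $G_0$. The union
\[
  \widetilde W\ :=\ \bigcup_{a,b\in\Z}g_1^ag_2^bB
\]
of the grid is thus open, connected, and invariant under $z\mapsto z+(m,0)$ and
under $F^{mq}-(0,ml)$. By (\ref{e.equi}), the set $\Phi_2(\widetilde
W)=\Phi_2(B)$ has diameter less than one. Hence $\widetilde W$ lies in a
horizontal strip and is disjoint from $\widetilde W+k$ for all $k\in\Z^2$ with
$k_2\neq0$. Lemma~\ref{l.circloid} now applies to the projection of $\widetilde
W$ to $\A$ and $\varphi=f^{mq}$.

Conversely, let $C=f^q(C)$ be a circloid, where $q\geq 1$. After a linear change
of coordinates, its complement contains a simple closed curve of homotopy type
$(1,0)$. The components of $P^{-1}(C)$ are then compact copies of $C$, one
between each two consecutive lifts of this curve, and they are vertical integer
translates of each other. So some lift of $f^q$ to $\A$ preserves one of them,
which by (\ref{e.bmm}) forces $q\rho_2\in\Z$.
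\end{proof}

\section{The classification: Proof of Theorem A}\label{s.proof}

If $f$ has a periodic point, then $\rho$ is rational by (\ref{e.bmm}).
Conversely, if $q\rho\in\Z^2$ with $q\geq1$, then all orbits of $F^q-q\rho$ are
bounded, so this map has a non-wandering point. By a classical theorem of
Brouwer, an orientation-preserving homeomorphism of the plane with a
non-wandering point has a fixed point (see \cite{fathi}). This proves (iii),
and together with Proposition~\ref{p.circloid} also (ii).

Suppose $h$ is a semi-conjugacy from $f$ to a totally irrational rotation
$R_\omega$. A lift $\tilde h$ of $h$ is at bounded distance from a linear map
$M$ with integer entries, and satisfies $\tilde h\circ F=\tilde h+\omega'$ for
some $\omega'\in\omega+\Z^2$. Iterating $n$ times, dividing by $n$ and letting
$n\to\infty$ gives $M\rho=\omega'$. Thus the rational span of $1,\rho_1,\rho_2$
contains $1,\omega_1,\omega_2$, and $\rho$ is totally irrational.

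It remains to prove Proposition~B. From now on, $\rho$ is totally irrational.

\begin{lem}[Lifting of lines]\label{l.lines}
For all $p\in D$, $v\in\R^2$ and $\eps>0$, there is a continuous path
$\gamma:\R\to\R^2$ with $\gamma(0)=p$ and
\[
  \|\Phi(\gamma(t))-\Phi(p)-tv\|\ \leq\ \eps\qquad\forall t\in\R\ .
\]
In particular, $\gamma(t)-tv$ is bounded.
\end{lem}

\begin{proof}
Take $B,g_1,g_2$ from Lemma~\ref{l.returns} with $\delta=\eps/7$. The linear
extension of $\tau$ to $\R^3$ has kernel $\R\cdot(1,-\rho_1,-\rho_2)$. By total
irrationality, this line lies in no plane spanned by integer vectors. Hence
$\tau(g_1),\tau(g_2)$ is a basis of $\R^2$, and we can write
\[
  \lambda v\ =\ a_1\tau(g_1)+a_2\tau(g_2)\qquad\text{with }\lambda>0
  \text{ and }|a_1|,|a_2|\leq1\ .
\]
For $j\in\Z$, let $w_j=g_1^{\lfloor ja_1\rfloor}g_2^{\lfloor ja_2\rfloor}$. Then
$\|\tau(w_j)-j\lambda v\|\leq2\delta$ and $\|\lambda v\|\leq2\delta$.

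Let $V$ be the union of the nine grid sets $g_1^ag_2^bB$ with $|a|,|b|\leq1$. It
is open and connected, and $\|\Phi-\Phi(p)\|\leq3\delta$ on $V$ by
(\ref{e.equi}). The exponents in $w_j$ and $w_{j+1}$ differ by at most one, so
both $w_jp$ and $w_{j+1}p$ lie in $w_jV$. On $[j\lambda,(j+1)\lambda]$, let
$\gamma$ run from the first of these points to the second inside $w_jV$. For $t$
in this interval, (\ref{e.equi}) gives
\[
  \|\Phi(\gamma(t))-\Phi(p)-tv\|\ \leq\
  3\delta+\|\tau(w_j)-j\lambda v\|+\|\lambda v\|\ \leq\ 7\delta\ .
\]
The last assertion holds because $\Phi-\mathrm{Id}$ is bounded.
\end{proof}

\noindent\emph{Existence of limits.} We claim that for every $z\in\R^2$ the
limit
\begin{equation}\label{e.H}
  H(z)\ :=\ \lim_{p\to z,\ p\in D}\Phi(p)
\end{equation}
exists. By symmetry, it suffices to treat the second coordinate. Suppose that
the lower limit $a$ of $\Phi_2(p)$ is smaller than the upper limit $b$. The set
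$\Phi_2(D)$ is invariant under addition of $\Z\rho_2+\Z$, hence dense in $\R$.
So we can choose $p_0\in D$ and $\eps>0$ such that $r=\Phi_2(p_0)$ satisfies
\[
  a+2\eps\ <\ r\ <\ b-2\eps\qquad\text{and}\qquad|\Phi_2(z)-r|\ >\ \eps\ .
\]

Let $\alpha$ be the path given by Lemma~\ref{l.lines} for $p_0$ and $v=(1,0)$.
Then $|\Phi_2-r|\leq\eps$ along $\alpha$, so $\alpha$ does not pass through $z$.
Since $\alpha(s)-(s,0)$ is bounded, the image of $\alpha$ is closed, and
therefore misses some ball $O$ around $z$. By the definition of $a$ and $b$,
there are points $p,q\in D\cap O$ with
\[
  \Phi_2(p)\ <\ r-2\eps\qquad\text{and}\qquad\Phi_2(q)\ >\ r+2\eps\ .
\]
Let $\gamma_p,\gamma_q$ be the paths given by Lemma~\ref{l.lines} for these
points and $v=(0,1)$, and define
\[
  \beta(t)\ :=\ \begin{cases}
    \gamma_p(t) & t\leq0\ ,\\
    (1-t)p+tq & 0\leq t\leq1\ ,\\
    \gamma_q(t-1) & t\geq1\ .
  \end{cases}
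\]
On the first piece we have $\Phi_2<r-\eps$, the second lies in $O$, and on the
third we have $\Phi_2>r+\eps$. Thus $\beta$ does not meet $\alpha$.

However, $\alpha(s)-(s,0)$ and $\beta(t)-(0,t)$ are bounded, so the continuous
map
\[
  (s,t)\ \mapsto\ (s,t)-\alpha(s)+\beta(-t)
\]
sends the plane into a closed disk. By Brouwer's Fixed Point Theorem it has a
fixed point, and there $\alpha(s)=\beta(-t)$.\footnote{This way of proving that
two paths cross is classical; compare \cite{maehara}.} This contradiction proves
the claim.
\medskip

\noindent\emph{The semi-conjugacy.} The map $H$ defined by (\ref{e.H}) agrees
with $\Phi$ on $D$. It is continuous, since $H(O)\subseteq\overline{\Phi(D\cap
O)}$ for every open set $O$. As $D$ is dense and $G$-invariant, (\ref{e.equi})
passes to $H$, so that
\[
  H(z+k)\ =\ H(z)+k\qquad\text{and}\qquad H\circ F(z)\ =\ H(z)+\rho
\]
for all $z\in\R^2$ and $k\in\Z^2$. Hence $H$ projects to a continuous map
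$h:\T^2\to\T^2$, homotopic to the identity, with $h\circ f=R_\rho\circ h$. Its
image is compact and invariant under the minimal rotation $R_\rho$, so $h$ is
onto. This completes the proof of Proposition~B and of Theorem~A. \qed

\end{document}
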